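\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}

\title{\bf Deforming Hadamard states via a pseudodifferential M\o ller operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract}.
Dappiaggi and Drago proved that the extended M\o ller operator, which relates two free fields whose equations differ by a smooth potential, carries quasi-free Hadamard states to quasi-free Hadamard states and respects the symmetries of the potential and of the cut-off. We give a simpler proof of this theorem. We show that the M\o ller isomorphism is induced by a pseudodifferential operator on spacetime, and that the same is true of its inverse. Such operators cannot enlarge the wavefront set of a Hadamard two-point function, so this set is unchanged. The proof uses neither the propagation of the Hadamard form, nor the propagation of singularities theorem, nor the wavefront set of any Green operator.}

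\section{Introduction}

In the algebraic description of a free field on a globally hyperbolic spacetime, the field equation determines the algebra of observables, while the state has to be chosen. The physically admissible choices are the Hadamard states, which Radzikowski \cite{Rad} characterized by the wavefront set of their two-point function. They exist by the deformation argument of Fulling, Narcowich and Wald \cite{FNW}, but a deformation of the metric need not respect its isometries.

Dappiaggi and Drago \cite{DD}, building on the compactly supported case treated in \cite{DHP}, deform the potential instead. Given a normally hyperbolic operator $P$, a smooth potential $V$ and a cut-off in time, they construct an isomorphism between the algebras of $P+V$ and of $P$. Their main result \cite[Theorem 4.1]{DD} states that the pull-back of a quasi-free Hadamard state is again such a state, and that it inherits the symmetries which preserve $V$ and the cut-off.

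The analytic content of this theorem is the Hadamard property. In \cite{DD} it is obtained by quoting from \cite{KM} that the Hadamard form propagates from a neighbourhood of a Cauchy surface, a result which goes back to \cite{FSW} and, for vector bundles, to \cite[Theorem 5.5]{SV}. Moretti, Murro and Volpe \cite{MMV} later gave a microlocal proof which also allows the metric to change. The most economical route known to us uses the one-sided form of the Hadamard condition \cite{SV,SVW}, as in the work of Fewster \cite{Few1}. It takes as input the wavefront set of the causal propagator, both to propagate the one-sided condition and to return to that of Radzikowski. Computing this wavefront set is itself a substantial task, carried out with Fourier integral operators \cite{DH,IS}, scaling limits \cite[Theorem A.5]{San} or polarization sets \cite{Few2}.

All these arguments determine how the field equation moves singularities. Our point is that there is no need to do so, since it is easier to compare the two dynamics than to describe either of them. Minkowski spacetime shows why. The factors $e^{-it|\kappa|}$ and $e^{-it\sqrt{|\kappa|^2+m^2}}$ both oscillate as the momentum $\kappa$ grows, but their ratio is a symbol of order zero.

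As a first step, we write the M\o ller isomorphism as a product of two identifications given by the time-slice property. This step is standard, see \cite{FNW,BFV,Few1}. As a second step, we show that each identification is induced \emph{exactly} by a pseudodifferential operator. We have not found this statement in the literature. The iteration behind it is borrowed: it is the removal of lower order terms by transport equations from \cite[Section 6.1]{DH}, with bundle versions in \cite{Den,IS}. There it is one step in a microlocal reduction to a model operator by Fourier integral operators. Here it is applied globally to two wave operators, and the rest of that theory is not needed. Unlike the constructions of states in \cite{Jun,GW}, our argument involves no splitting into positive and negative frequencies. Besides basic causality theory, it uses only the existence and elementary properties of Green operators, the symbol calculus, and the microlocality of pseudodifferential operators.

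Section 2 introduces the M\o ller isomorphism, Section 3 establishes its pseudodifferential form, and Section 4 deduces the theorem. The adiabatic limit, a separate topic of \cite{DD}, is not discussed.

\section{The M\o ller isomorphism -- Observables}

We work in the setting of \cite{DD}. The spacetime $M=\mathbb{R}\times\Sigma$ is connected and globally hyperbolic, with metric $g=-\beta\,dt^2+h_t$, and every level set of $t$ is a Cauchy surface. Let $E\to M$ be a real vector bundle with a fibre scalar product. We write $\Gamma$ for the smooth sections of its complexification, $\Gamma_0$ for the compactly supported ones, and $\Gamma_0(U)$ for those compactly supported in $U$. The bilinear pairing of sections is $(f,f')=\int_M\langle f,f'\rangle_E\,d\mu_g$.

Fix a formally self-adjoint, normally hyperbolic operator $P$ on $E$. A \emph{potential} is a smooth symmetric section $V$ of $\operatorname{End}E$, with no condition on its support or growth. The operator $P_V=P+V$ has unique retarded and advanced Green operators $G_V^\pm:\Gamma_0\to\Gamma$. They are continuous and satisfy
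\[
P_VG_V^\pm f=G_V^\pm P_Vf=f,\qquad \supp G_V^\pm f\subset J^\pm(\supp f),\qquad (G_V^\pm f,f')=(f,G_V^\mp f').
\]
For compact $C,C'\subset M$ and $c\in\mathbb{R}$, the sets $J^+(C)\cap J^-(C')$, $J^+(C)\cap\{t\le c\}$ and $J^-(C)\cap\{t\ge c\}$ are compact. For these facts see \cite[Sections 3.4 and A.5]{BGP}.

The space of linear observables and its symplectic form are
\[
\cE_V=\Gamma_0/P_V\Gamma_0,\qquad \sigma_V([f],[f'])=(f,(G_V^+-G_V^-)f').
\]
The algebra of observables $\cA_V$ is the unital $*$-algebra generated by $\cE_V$ with the relations $[f]^*=[\bar f]$ and $[f][f']-[f'][f]=i\sigma_V([f],[f'])$. A symplectic isomorphism between two such spaces which is real, that is, commutes with conjugation, extends uniquely to a $*$-isomorphism of the algebras.

\begin{definition}
A {\bf slab} is a set $U=I\times\Sigma$, where $I$ is a non-empty open interval, possibly unbounded.
\end{definition}

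Since $t$ is strictly monotone along causal curves, $J^+(U)\cap J^-(U)=U$. From now on $V_1$ and $V_2$ denote two potentials which agree on a slab $U=I\times\Sigma$, and we abbreviate the subscript $V_j$ to $j$.

\begin{lemma}\label{slab}
There is a unique linear map $\iota:\cE_2\to\cE_1$ such that $\iota[f]_2=[f]_1$ for all $f\in\Gamma_0(U)$. It is a real symplectic isomorphism, and its inverse is obtained by exchanging $V_1$ and $V_2$.
\end{lemma}

\begin{proof}
Choose $c<d$ in $I$ and a smooth function $\eta(t)$ equal to $0$ for $t\le c$ and to $1$ for $t\ge d$. Set
\begin{equation}\label{KT}
K=\eta\,G_2^-+(1-\eta)\,G_2^+,\qquad T=1-P_2K .
\end{equation}
Both operators map $\Gamma_0$ continuously to itself, and they send sections supported in a given compact set to sections supported in a fixed compact set. On each of the regions $t<c$ and $t>d$ the section $Kf$ equals one of $G_2^\pm f$, so $Tf$ vanishes there. Hence $Tf\in\Gamma_0(U)$ and $[Tf]_2=[f]_2$. Thus $\Gamma_0(U)\to\cE_2$ is onto, and so is $\Gamma_0(U)\to\cE_1$ by symmetry.

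These two maps have the same kernel. Indeed, if $f\in\Gamma_0(U)$ equals $P_ju$ with $u\in\Gamma_0$, then $u=G_j^+f=G_j^-f$ is supported in $J^+(U)\cap J^-(U)=U$, whence $f=P_1u=P_2u$. This gives the real isomorphism $\iota$ and its inverse. Finally, for $f,f'\in\Gamma_0(U)$, the supports of $G_1^\mp f$ and $G_2^\pm f'$ meet in a compact subset of $U$, so integration by parts gives
\[
(f,G_2^\pm f')=(P_1G_1^\mp f,G_2^\pm f')=(G_1^\mp f,P_2G_2^\pm f')=(f,G_1^\pm f').\qedhere
\]
\end{proof}

We now recall the isomorphism of \cite{DD}. Let $V$ be a potential and let $\chi=\chi(t)$ be a smooth real function which vanishes at all early times and equals $1$ on a connected open neighbourhood $\mathcal O$ of a Cauchy surface. This covers the cut-offs denoted by $\chi^+$ in \cite{DD}. The dual extended M\o ller operator $\cR^*:\cE_V\to\cE_0$ of \cite[Proposition 3.4]{DD} first selects a representative $f\in\Gamma_0(\mathcal O)$ of a given class, and then acts by
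\begin{equation}\label{moller}
\cR^*[f]_V=[Rf]_0,\qquad R=1-\chi V\,G^-_{\chi V}:\Gamma_0\to\Gamma_0 .
\end{equation}

Let $U_-$ be the component of the interior of $\{\chi=0\}$ which contains the early times, and let $U_+$ be the component of the interior of $\{\chi=1\}$ which contains $\mathcal O$. Both are slabs, and Lemma \ref{slab} yields isomorphisms
\[
\cE_V\xrightarrow{\ \iota_+\ }\cE_{\chi V}\xrightarrow{\ \iota_-\ }\cE_0 .
\]
Since $RP_{\chi V}=P$ on $\Gamma_0$, the operator $R$ induces a map $\cE_{\chi V}\to\cE_0$. Since $J^-(U_-)=U_-$, it fixes every element of $\Gamma_0(U_-)$, so the induced map is $\iota_-$. Therefore
\begin{equation}\label{factor}
\cR^*=\iota_-\circ\iota_+ .
\end{equation}
In particular $\cR^*$ is a real symplectic isomorphism. We keep the symbol $\cR^*$ for its extension to a $*$-isomorphism $\cA_V\to\cA_0$.

\section{The M\o ller isomorphism -- Pseudodifferential form}

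Let $\Psi^m$ be the space of properly supported classical pseudodifferential operators of order $m$ on $\Gamma$. Let $\Psi^m_U$ consist of those whose symbol expansion vanishes over $U$, or equivalently whose kernel is smooth on $U\times U$. We use the following rules of the symbol calculus \cite[Section 18.1]{H3}.
\begin{enumerate}
\item In a chart and a frame, the product of operators with symbols $a$ and $b$ has symbol expansion $\sum_\alpha\frac{(-i)^{|\alpha|}}{\alpha!}\,\partial_k^\alpha a\,\partial_x^\alpha b$.
\item Every smooth $\operatorname{End}E$-valued function on $T^*M\setminus0$, positively homogeneous of degree $m$, is the principal symbol of an element of $\Psi^m$, which is unique modulo $\Psi^{m-1}$.
\item A series of operators whose orders decrease to $-\infty$ has an asymptotic sum, and the elements of $\bigcap_m\Psi^m$ have smooth kernels.
\end{enumerate}
These constructions are local at the level of symbols, so the rules hold for the classes $\Psi^m_U$ as well.

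Let $p=\pm g^{-1}(k,k)$ be the scalar principal symbol of $P$, and let $H_p=\partial_kp\cdot\partial_x-\partial_xp\cdot\partial_k$ be its Hamiltonian vector field. There is a connection $\nabla$ on $E$ such that $P_1=\mp\operatorname{tr}_g\nabla^2$ up to a term of order zero \cite[Lemma 1.5.5]{BGP}. In a chart and a frame, the first order part $p^{(1)}$ of the symbol of $P_1$ is therefore a scalar plus $-i$ times the connection form evaluated on $\partial_kp$. By the first rule, if $Q\in\Psi^m$ has principal symbol $q$, then $[P_1,Q]\in\Psi^{m+1}$ has principal symbol
\begin{equation}\label{comm}
-iH_pq+[p^{(1)},q]=-i\nabla_{H_p}q .
\end{equation}
On the right, $\nabla$ is the induced connection on $\operatorname{End}E$, pulled back to $T^*M$.

\begin{lemma}\label{intertwine}
There are $A\in1+\Psi_U^{-1}$ and $B\in\Psi^0$ such that $S=AP_2-P_1B$ has a smooth kernel.
\end{lemma}

\begin{proof}
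We construct $A_n,B_n$ with $S_n=A_nP_2-P_1B_n\in\Psi_U^{-n}$. Start from $A_0=B_0=1$, for which $S_0=V_2-V_1\in\Psi_U^0$. Given $A_n$ and $B_n$, put
\[
A_{n+1}=A_n+Q_n,\qquad B_{n+1}=B_n+Q_n+Q_n',
\]
with $Q_n\in\Psi_U^{-n-1}$ and $Q_n'\in\Psi_U^{-n-2}$ to be chosen. Then
\[
S_{n+1}=S_n-[P_1,Q_n]-P_1Q_n'+Q_n(V_2-V_1).
\]
Let $s,q,q'$ be the principal symbols of $S_n,Q_n,Q_n'$. By \eqref{comm}, we have $S_{n+1}\in\Psi_U^{-n-1}$ as soon as
\begin{equation}\label{transport}
s+i\nabla_{H_p}q=p\,q' .
\end{equation}

We first solve \eqref{transport} on the null cone $N=\{p=0\}\subset T^*M\setminus0$, where it reads $\nabla_{H_p}q=is$. The field $H_p$ is tangent to $N$, and its maximal integral curves in $N$ are the lifts of the inextendible null geodesics. Fix $c\in I$. Each of these curves crosses $\{t=c\}$ exactly once and transversally, because this set is a Cauchy surface and $H_pt\neq0$ on $N$. Integration along the curves thus gives a unique smooth solution $q$ on $N$ which vanishes at $t=c$. For $\lambda>0$, the function $\lambda^{n+1}q(x,\lambda k)$ solves the same problem, so $q$ is homogeneous of degree $-n-1$. Moreover $q$ vanishes over $U$, because $s$ does and the part of each curve lying over $U$ is connected.

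Next we extend $q$ to $T^*M\setminus0$, keeping it smooth, homogeneous and zero over $U$. For instance, write $k=\tau\,dt+\kappa$ and $e=\sqrt\beta\,|\kappa|_{h_t}$, so that $N=\{\tau=\pm e\}$, and take $\sum_\pm\psi(\pm\tau/e)\,q(x,\pm e\,dt+\kappa)$ with $\psi\in C_0^\infty(0,\infty)$ and $\psi(1)=1$. The left hand side of \eqref{transport} now vanishes on $N$, where $dp\neq0$. Its quotient by $p$ is therefore smooth, homogeneous of degree $-n-2$ and zero over $U$. We take it as $q'$, which completes the induction.

Finally, let $A\sim1+\sum_nQ_n$ and $B\sim1+\sum_n(Q_n+Q_n')$. As $A-A_n$ and $B-B_n$ lie in $\Psi^{-n-1}$, we have $AP_2-P_1B\in\Psi^{1-n}$ for every $n$.
\end{proof}

The operators \eqref{KT} turn this approximate relation into an exact one.

\begin{proposition}\label{psido}
The operator $D=T+P_1BK:\Gamma_0\to\Gamma_0$ satisfies
\[
\iota[f]_2=[Df]_1\qquad\text{for all }f\in\Gamma_0,
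\]
and it differs from the pseudodifferential operator $A$ by an operator with smooth kernel.
\end{proposition}

\begin{proof}
Since $Tf\in\Gamma_0(U)$ represents $[f]_2$, we have $\iota[f]_2=[Tf]_1=[Df]_1$. Multiplying $1=T+P_2K$ on the left by $A$ and using $AP_2=P_1B+S$, we obtain
\[
A-D=(A-1)T+SK .
\]
Choose $\rho\in C_0^\infty(I)$ equal to $1$ on the interval $[c,d]$ used in \eqref{KT}, so that $T=\rho(t)T$. Since $A-1\in\Psi_U^{-1}$, the operator $S'=(A-1)\rho(t)$ has a smooth, properly supported kernel. The same holds for $S''=S-S'P_2$, and $A-D=S'+S''K$.

The rows $x\mapsto S''(x,\cdot)$ of the kernel of $S''$ form a smooth family of test sections. Those of $S''K$ are obtained from them by applying the transpose $G_2^+\eta+G_2^-(1-\eta)$ of $K$, which is continuous from $\Gamma_0$ to $\Gamma$. Hence $S''K$ has a smooth kernel too.
\end{proof}

\section{The deformation of states}

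A state $\omega$ on $\cA_V$ is \emph{quasi-free} if its odd correlation functions vanish and the even ones are given by Wick's rule in terms of the two-point function $w(f,f')=\omega([f][f'])$. It is a \emph{Hadamard state} if $w$ is a distribution on $M\times M$ and
\begin{equation}\label{had}
\WF(w)=\{(x,k;y,l)\in T^*(M\times M)\setminus0\;:\;(x,k)\sim(y,-l),\ k\text{ future directed}\}.
\end{equation}
Here $\sim$ relates null covectors on the same integral curve of $H_p$, and the wavefront set of a vector valued distribution is the union of those of its components. The only feature of the set \eqref{had} that we shall use is
\begin{equation}\label{nozero}
k\neq0\ \text{ and }\ l\neq0\qquad\text{for all }(x,k;y,l)\in\WF(w).
\end{equation}

We recall the microlocality of pseudodifferential operators in the form that we need. Let $D:\Gamma_0\to\Gamma_0$ be a pseudodifferential operator plus an operator with smooth kernel, and suppose that it sends sections supported in a given compact set to sections supported in a fixed compact set. Then every distribution $w$ obeying \eqref{nozero} satisfies
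\begin{equation}\label{micro}
\WF\big(w(D\,\cdot\,,D\,\cdot\,)\big)\subset\WF(w).
\end{equation}
This is the composition rule \cite[Theorem 8.2.14]{H1}, applied to components and to one variable at a time. The wavefront relation of $D$ is contained in the identity relation of $T^*M\setminus0$, and the additional terms in that rule, which involve a zero covector, are empty by \eqref{nozero}.

\begin{corollary}\label{same}
Let $b$ be a bilinear form on $\cE_1$ such that $w_1(f,f')=b([f]_1,[f']_1)$ is a distribution obeying \eqref{nozero}. Then $w_2(f,f')=b(\iota[f]_2,\iota[f']_2)$ is a distribution, and $\WF(w_2)=\WF(w_1)$.
\end{corollary}

\begin{proof}
The operator $D$ of Proposition \ref{psido} is continuous and has the required support property, because this is true of $T$, $K$ and $B$. Hence $w_2=w_1(D\,\cdot\,,D\,\cdot\,)$ is a distribution, and $\WF(w_2)\subset\WF(w_1)$ by \eqref{micro}. In particular $w_2$ obeys \eqref{nozero}. Exchanging $V_1$ and $V_2$ replaces $\iota$ by its inverse and gives the opposite inclusion.
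\end{proof}

Our conventions on symmetries are those of \cite{DD}. The flow $\alpha_\lambda$ of a complete Killing field $\xi$ is lifted to $E$ by parallel transport for a metric connection. This gives real maps $\widetilde\alpha_\lambda$ on sections, which preserve the pairing and move supports by $\alpha_\lambda$. When speaking of invariant states one assumes that $P$ commutes with $\widetilde\alpha_\lambda$, and the condition $\mathcal L_\xi V=0$ means that $V$ does too. In that case $\widetilde\alpha_\lambda$ commutes with $G_V^\pm$ by uniqueness, so it acts on $\cE_V$ and on $\cA_V$.

\begin{theorem}[{\cite[Theorem 4.1]{DD}}]
Let $V$ be a potential, let $\chi$ and $\cR^*:\cA_V\to\cA_0$ be as in Section 2, and let $\omega$ be a quasi-free Hadamard state on $\cA_0$. Set $\omega_V=\omega\circ\cR^*$.
\begin{enumerate}
\item $\omega_V$ is a quasi-free Hadamard state on $\cA_V$.
\item Let $\xi$ be a complete Killing field with $\mathcal L_\xi\chi=0$ and $\mathcal L_\xi V=0$. If $\omega$ is invariant under the flow of $\xi$, then so is $\omega_V$.
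\end{enumerate}
\end{theorem}

\begin{proof}
Since $\cR^*$ is a unital $*$-isomorphism which maps generators linearly to generators, $\omega_V$ is a quasi-free state. By \eqref{factor}, its two-point function arises from that of $\omega$ by pulling back first along $\iota_-$ and then along $\iota_+$. By Corollary \ref{same}, each step yields a distribution with the same wavefront set. Thus \eqref{had} holds for $\omega_V$.

Under the hypotheses of the second statement, $\widetilde\alpha_\lambda$ commutes with $P$, $P_{\chi V}$ and $P_V$. The flow preserves $\chi$, hence the interior of each level set of $\chi$. As orbits are connected, it preserves each component of these interiors, in particular $U_\pm$. So $\widetilde\alpha_\lambda$ preserves $\Gamma_0(U_\pm)$. Every class has a representative in this space, on which $\iota_\pm$ acts as the identity, and therefore $\iota_\pm\widetilde\alpha_\lambda=\widetilde\alpha_\lambda\iota_\pm$. By \eqref{factor} we conclude that
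\[
\omega_V\circ\widetilde\alpha_\lambda=\omega\circ\widetilde\alpha_\lambda\circ\cR^*=\omega\circ\cR^*=\omega_V.\qedhere
\]
\end{proof}

\begin{remark}
Corollary \ref{same} uses neither positivity nor the commutation relations. The M\o ller isomorphism thus preserves the wavefront set of every distributional bisolution obeying \eqref{nozero}, whether or not it is of Hadamard form. On the other hand, the method needs the two operators to have the same principal symbol, so it does not reach the changes of metric treated in \cite{MMV}.
\end{remark}

\begin{thebibliography}{MMV}
\small
\bibitem[BGP]{BGP} C.~B\"ar, N.~Ginoux and F.~Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization}, EMS (2007).
\bibitem[BFV]{BFV} R.~Brunetti, K.~Fredenhagen and R.~Verch, \emph{The generally covariant locality principle -- a new paradigm for local quantum field theory}, Commun. Math. Phys. {\bf 237} (2003) 31.
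\bibitem[DD]{DD} C.~Dappiaggi and N.~Drago, \emph{Constructing Hadamard states via an extended M\o ller operator}, Lett. Math. Phys. {\bf 106} (2016) 1587, arXiv:1506.09122.
\bibitem[De]{Den} N.~Dencker, \emph{On the propagation of polarization sets for systems of real principal type}, J. Funct. Anal. {\bf 46} (1982) 351.
\bibitem[DHP]{DHP} N.~Drago, T.-P.~Hack and N.~Pinamonti, \emph{The generalised principle of perturbative agreement and the thermal mass}, Ann. Henri Poincar\'e {\bf 18} (2017) 807, arXiv:1502.02705.
\bibitem[DH]{DH} J.~J.~Duistermaat and L.~H\"ormander, \emph{Fourier integral operators II}, Acta Math. {\bf 128} (1972) 183.
\bibitem[F1]{Few1} C.~J.~Fewster, \emph{Hadamard states for decomposable Green-hyperbolic operators}, arXiv:2503.12537.
\bibitem[F2]{Few2} C.~J.~Fewster, \emph{Polarisation sets of Green operators for normally hyperbolic equations}, arXiv:2503.12544.
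\bibitem[FNW]{FNW} S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald, \emph{Singularity structure of the two-point function in quantum field theory in curved spacetime II}, Ann. Phys. {\bf 136} (1981) 243.
\bibitem[FSW]{FSW} S.~A.~Fulling, M.~Sweeny and R.~M.~Wald, \emph{Singularity structure of the two-point function in quantum field theory in curved spacetime}, Commun. Math. Phys. {\bf 63} (1978) 257.
\bibitem[GW]{GW} C.~G\'erard and M.~Wrochna, \emph{Construction of Hadamard states by pseudo-differential calculus}, Commun. Math. Phys. {\bf 325} (2014) 713, arXiv:1209.2604.
\bibitem[H1]{H1} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer (1990).
\bibitem[H3]{H3} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer (1985).
\bibitem[IS]{IS} O.~Islam and A.~Strohmaier, \emph{On microlocalisation and the construction of Feynman propagators for normally hyperbolic operators}, arXiv:2012.09767.
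\bibitem[J]{Jun} W.~Junker, \emph{Adiabatic vacua and Hadamard states for scalar quantum fields on curved spacetime}, arXiv:hep-th/9507097.
\bibitem[KM]{KM} I.~Khavkine and V.~Moretti, \emph{Algebraic QFT in curved spacetime and quasifree Hadamard states: an introduction}, arXiv:1412.5945.
\bibitem[MMV]{MMV} V.~Moretti, S.~Murro and D.~Volpe, \emph{Paracausal deformations of Lorentzian metrics and M\o ller isomorphisms in algebraic quantum field theory}, arXiv:2109.06685.
\bibitem[R]{Rad} M.~J.~Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Commun. Math. Phys. {\bf 179} (1996) 529.
\bibitem[SV]{SV} H.~Sahlmann and R.~Verch, \emph{Microlocal spectrum condition and Hadamard form for vector-valued quantum fields in curved spacetime}, Rev. Math. Phys. {\bf 13} (2001) 1203, arXiv:math-ph/0008029.
\bibitem[Sa]{San} K.~Sanders, \emph{The locally covariant Dirac field}, Rev. Math. Phys. {\bf 22} (2010) 381.
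\bibitem[SVW]{SVW} A.~Strohmaier, R.~Verch and M.~Wollenberg, \emph{Microlocal analysis of quantum fields on curved spacetimes: analytic wavefront sets and Reeh--Schlieder theorems}, J. Math. Phys. {\bf 43} (2002) 5514, arXiv:math-ph/0202003.
\end{thebibliography}

\end{document}
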